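\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,a4wide}

\newtheorem{Th}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Cor}{Corollary}
\newtheorem{Def}{Definition}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\done}{\hfill$\Box$\medskip}

\begin{document}
\title{A short proof of the projective Lichnerowicz--Obata conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short self-contained proof of Matveev's theorem that a complete Riemannian manifold with a non-affine flow of projective transformations has constant positive sectional curvature. The proof covers all dimensions $n\ge2$ and uses no classification results.
\end{abstract}

\section{Introduction}

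\subsection{Results}

\begin{Def}
Two Riemannian metrics on a manifold are {\bf projectively equivalent} if their geodesics agree up to parameterization, and {\bf affinely equivalent} if their Levi-Civita connections agree. A diffeomorphism $\varphi$ of $(M,g)$ is a {\bf projective} (respectively, {\bf affine}) {\bf transformation} if $\varphi^*g$ is projectively (respectively, affinely) equivalent to $g$.
\end{Def}

All objects are $C^\infty$. We give a new proof of the following theorem.

\begin{Th}[Matveev \cite{M04}]\label{main}
Let $(M,g)$ be a complete connected Riemannian manifold of dimension $n\ge2$, and let $G$ be a connected Lie group acting on it by projective transformations. If some element of $G$ is not affine, then the sectional curvature of $g$ is a positive constant.
\end{Th}

On a closed manifold, a connected Lie group of affine transformations acts by isometries \cite{Yano}. So in the closed case ``affine'' can be replaced by ``isometric'', which is the form of the conjecture attributed to Obata.

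Besides basic Riemannian geometry, we use three textbook facts: formula (\ref{psi}) for connections with common geodesics, Cauchy's interlacing inequalities, and Lie's condition (\ref{lie}) for a symmetry of a second order ODE. Everything else is proved below.

\subsection{History}

The round sphere is a true exception: the action of $GL(n+1,\R)$ on rays in $\R^{n+1}$ preserves great circles. Solodovnikov \cite{Sol} proved Theorem~\ref{main} for real-analytic metrics of dimension $n\ge3$. The general case is due to Matveev \cite{M04}; the journal versions are \cite{M05,M07}. His proof distinguishes three cases according to $n$ and to the \emph{degree of mobility}, which is the dimension of the solution space of the linear equation (\ref{bm}) below.

For degree of mobility two, he integrates the equations of a projective field in Levi-Civita's coordinates and studies the points where these coordinates degenerate. Later, Zeghib \cite{Z} and Matveev \cite{M16} exploited the linear action of the group on the two-dimensional solution space and extended the result to discrete groups.

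For higher degree of mobility and $n\ge3$, the proof in \cite{M04} rests on Solodovnikov's theory of $V(K)$-metrics and on a splitting construction. Kiosak and Matveev \cite{KM} shortened this part. They derive equation (\ref{Keq}) below by tensor calculus and then apply the theorem of Gallot \cite{Ga} and Tanno \cite{Ta}.

For higher degree of mobility and $n=2$, the proof relies on the classification of complete surfaces with quadratic integrals \cite{Kol,Kiy,IKS}, followed by an analysis of ten cases. An alternative through the local lists of metrics with projective fields is outlined in \cite{KM}; for such lists see \cite{BMM,MMS}. We know of no earlier treatment of this case that avoids a classification.

\subsection{What is borrowed and what is new}

We keep a division into three cases, but all three lead to the same equation (\ref{Keq}), and the geometric conclusion is drawn once, in Section~\ref{global}. This plan comes from the K\"ahler analogue of the problem; see Matveev and Rosemann \cite{MR} for closed manifolds and \cite{CEMN} for complete ones.

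The statements of Section~\ref{prelim} are essentially known. In particular, Lemma~\ref{compress} is a matrix form of the integrals of Matveev and Topalov \cite{MT}. In this form it gives in a few lines all we need about points where eigenvalues collide. In Section~\ref{global}, the use of an ODE along geodesics follows \cite{KM}, and the last step is a version of Gallot's argument on reducible cones \cite{Ga}. The description of the eigenvalues in Section~\ref{two} is Matveev's. The result of Section~\ref{high}, and the idea of deriving it from the pair symmetry of the curvature tensor, belong to \cite{BKM,KM}.

The simplifications are the following.
\begin{itemize}
\item In Section~\ref{two}, the one free parameter is determined by the inequality $|d\lambda|^2\le C\lambda$, valid locally for every smooth $\lambda\ge0$. No coordinates and no curvature computations are needed.
\item In Section~\ref{high}, the tensor calculus of \cite{KM} is replaced by the scalar identity (\ref{product}).
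\item In Section~\ref{dim2}, the classification of surfaces is replaced by a direct argument: the long-time behavior of the flow produces a Killing field, and the resulting surface of revolution is excluded by an ODE in one variable. This is the main new step. (For closed Lorentzian surfaces, a Killing field, obtained differently, is also used in \cite{M10}.)
\end{itemize}

\section{Preliminaries: BM-structures, geodesics and curvature}\label{prelim}

From now on $(M,g)$ is complete and connected, and $n\ge2$. We write $\ip{\cdot}{\cdot}$ for $g$ and use it to identify vectors with covectors. For vectors $a,b$ we define the endomorphisms
$$
(a\otimes b)w=\ip bw\,a,\qquad a\odot b=a\otimes b+b\otimes a,\qquad a\wedge b=a\otimes b-b\otimes a .
$$
The curvature is $R(a,b)=[\nabla_a,\nabla_b]-\nabla_{[a,b]}$, so constant curvature $K$ means $R(a,b)=K\,a\wedge b$. An endomorphism is \emph{scalar} if it is a multiple of $\Id$.

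\subsection{BM-structures}

\begin{Def}
A {\bf BM-structure} is a field $L$ of self-adjoint endomorphisms of $TM$ such that, for some vector field $\Lambda$ and all vectors $u$,
\begin{equation}\label{bm}
\nabla_uL=u\odot\Lambda .
\end{equation}
\end{Def}

The name is taken from \cite{M04}. The BM-structures form a vector space $\mathcal B$ containing $\Id$. The trace of (\ref{bm}) gives $2\Lambda=d\tr L$, so $S:=\nabla\Lambda$ is self-adjoint. We denote the eigenvalues of $L$ by $\lambda_1\le\dots\le\lambda_n$.

Every Riemannian metric on $M$ can be written in exactly one way as
$$
g_L=\frac{1}{\det L}\,\ip{L^{-1}\cdot}{\cdot}
$$
with $L$ self-adjoint and positive definite.

\begin{Lemma}[Sinyukov \cite{Sin}]\label{sin}
The metric $g_L$ is projectively equivalent to $g$ if and only if $L\in\mathcal B$. In this case:
\begin{enumerate}
\item Affine equivalence of $g$ and $g_L$, vanishing of $\Lambda$, and constancy of $\det L$ are equivalent.
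\item Along every geodesic $\gamma$ of $g$, the field $(\det L)\,\dot\gamma$ is parallel for $g_L$.
\end{enumerate}
\end{Lemma}

\pf A torsion-free connection $\bar\nabla$ has the same unparameterized geodesics as $\nabla$ if and only if
\begin{equation}\label{psi}
\bar\nabla_uw=\nabla_uw+\psi(u)w+\psi(w)u
\end{equation}
for some $1$-form $\psi$ \cite{LC}. Put $\delta=\det L$. The connection (\ref{psi}) preserves the volume density $\delta^{-(n+1)/2}\mathrm{vol}_g$ of $g_L$ exactly when $\psi=-\frac12d\log\delta$. For this $\psi$, the metric dual to $g_L$, which is $\delta L$ regarded as a contravariant tensor, satisfies
$$
\bar\nabla_u(\delta L)=\delta\,(\nabla_uL+u\odot L\psi).
$$
Thus projective equivalence means that (\ref{bm}) holds with $\Lambda=-L\psi$. This value of $\Lambda$ is automatic, since (\ref{bm}) implies $d\log\delta=2L^{-1}\Lambda$. Each condition in statement 1 says that $\psi=0$. Finally, $\bar\nabla_{\dot\gamma}(\delta\dot\gamma)=(\dot\delta+2\delta\psi(\dot\gamma))\dot\gamma=0$. \done

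\subsection{BM-structures along geodesics}

\begin{Lemma}\label{compress}
Let $L\in\mathcal B$, and let $\gamma$ be a geodesic. The restriction of the form $\ip{L\cdot}{\cdot}$ to $\dot\gamma^\perp$ is parallel along $\gamma$.
\end{Lemma}

\pf By (\ref{bm}), $\ip{(\nabla_uL)a}{b}=0$ whenever $a,b\perp u$. \done

\begin{Cor}\label{cor}
Let $L,\tilde L\in\mathcal B$.
\begin{enumerate}
\item For all $x,y\in M$ and $i<n$ we have $\lambda_i(x)\le\lambda_{i+1}(y)$.
\item If $L\notin\R\,\Id$, the open set $M_L$ of points where $L$ is not scalar is dense and connected.
\item If $\Id,L,\tilde L$ are linearly independent in $\mathcal B$, their values are linearly independent on a dense open set.
\end{enumerate}
\end{Cor}

\pf 1. Join $x$ and $y$ by a geodesic $\gamma$. The $i$th eigenvalue of the restriction to $\dot\gamma^\perp$ is constant, and by Cauchy's interlacing inequalities it lies in $[\lambda_i,\lambda_{i+1}]$ at every point of $\gamma$.

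2. By Lemma~\ref{compress}, $L$ equals the same multiple of $\Id$ at all points outside $M_L$. Subtracting it, we may assume that $L=0$ there. Take $x$ with $L(x)\ne0$. If the geodesic from $x$ with velocity $u$ leaves $M_L$, then $\ip{L\cdot}{\cdot}$ vanishes on $u^\perp$. A nonzero quadratic form vanishes on at most two hyperplanes. So all geodesics through $x$, with at most two exceptions, lie in $M_L$. Their union is connected, and it is dense because $\exp_x$ is onto.

3. Otherwise $\tilde L=\alpha L+\beta\,\Id$ on some ball in $M_L$, with smooth functions $\alpha,\beta$. Let $a$ be a unit vector and $\tau=\ip{La}{a}$. Differentiating in the directions $u\perp a$ and evaluating on $a$, we see that $\tau\,d\alpha+d\beta$ is proportional to $a$. Every $\tau\in(\lambda_1,\lambda_n)$ comes from two nonproportional unit vectors, so $\tau\,d\alpha+d\beta=0$ for all these $\tau$. Hence $\alpha$ and $\beta$ are constants. The BM-structure $\tilde L-\alpha L-\beta\,\Id$ vanishes on the ball, and by statement 2 it vanishes everywhere, a contradiction. \done

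\subsection{Eigenvalues and curvature}

Let $L\in\mathcal B$. On an open set where an eigenvalue $\lambda$ has constant multiplicity, it is smooth, and $d\lambda(u)=\ip{(\nabla_uL)a}{a}$ for each of its unit eigenvectors $a$. Thus
\begin{equation}\label{eigen}
d\lambda=2\ip{\Lambda}{a}\,a .
\end{equation}
Next, the Ricci identity for (\ref{bm}) reads $[R(a,b),L]=b\odot Sa-a\odot Sb$. Both sides are self-adjoint, and in terms of quadratic forms the identity becomes
\begin{equation}\label{ricci}
\ip{R(a,b)Lu}{u}=\ip{Su}{a}\ip bu-\ip{Su}{b}\ip au .
\end{equation}
The equation at the center of the proof is
\begin{equation}\label{Keq}
S=\mu\,\Id-KL .
\end{equation}

\begin{Lemma}\label{omega}
Suppose (\ref{Keq}) holds on an open set, with smooth functions $\mu$ and $K$. Then the $1$-form $\omega=d\mu+2K\Lambda$ satisfies
\begin{equation}\label{om}
\omega(a)\,b-\omega(b)\,a=dK(a)\,Lb-dK(b)\,La .
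\end{equation}
In particular, if $K$ is constant, then $d\mu=-2K\Lambda$.
\end{Lemma}

\pf Put $Z(a,b)=R(a,b)-K\,a\wedge b$. By (\ref{ricci}) and (\ref{Keq}), $\ip{Z(a,b)Lu}{u}=0$ for all $u$. So the skew-symmetric operator $Z(a,b)$ commutes with $L$, and therefore annihilates its one-dimensional eigenspaces. On the dense open set where the multiplicities are locally constant, $\Lambda$ is orthogonal to all other eigenspaces: choosing $a\perp\Lambda$ in (\ref{eigen}) gives $d\lambda=0$, and then (\ref{eigen}) gives $\ip\Lambda a=0$ on the whole eigenspace. Hence $Z(a,b)\Lambda=0$, that is,
\begin{align*}
K(a\wedge b)\Lambda&=R(a,b)\Lambda=(\nabla_aS)b-(\nabla_bS)a\\
&=d\mu(a)\,b-d\mu(b)\,a-dK(a)\,Lb+dK(b)\,La-K(a\wedge b)\Lambda .
\end{align*}
This is (\ref{om}). \done

\section{Global theory: a criterion for constant positive curvature}\label{global}

This section is devoted to the following statement.

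\begin{Th}\label{crit}
Let $g_L$ be a complete metric that is projectively but not affinely equivalent to $g$. Suppose every point of a dense subset of $M$ has a neighborhood in which (\ref{Keq}) holds with a constant $K$. Then $g$ has constant positive sectional curvature.
\end{Th}

\subsection{The constant $K$ is the same everywhere}

Let $S^\circ$ and $L^\circ$ be the trace-free parts of $S$ and $L$. The function $-\tr(S^\circ L^\circ)/\tr(L^\circ L^\circ)$ is smooth on $M_L$ and equals $K$ wherever (\ref{Keq}) holds. Its differential vanishes on a dense subset, so it is constant by Corollary~\ref{cor}(2). By continuity, (\ref{Keq}) holds on all of $M$ with this constant. By Lemma~\ref{omega}, $d\mu=-2K\Lambda$.

\subsection{The constant $K$ is positive}

Let $\gamma(s)$, $s\in\R$, be a unit speed geodesic. In a parallel orthonormal frame with first vector $\dot\gamma$, write
$$
L=\begin{pmatrix}p&b^{T}\\ b&C\end{pmatrix}.
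$$
The block $C$ is constant by Lemma~\ref{compress}. Equations (\ref{bm}) and (\ref{Keq}) give
$$
b''=-Kb,\qquad p'=2\ip{\Lambda}{\dot\gamma},\qquad p''=2\mu-2Kp .
$$
Since $\mu'=-Kp'$, the function $p$ solves the equation $z'''=-4Kz'$. So do all products $b_ib_j$, and hence so does $\delta=\det L=(p-b^TC^{-1}b)\det C$.

Suppose $K\le0$. A positive nonconstant solution of this equation on $\R$ grows at least quadratically in one of the two directions. By Lemma~\ref{sin}(2), the $g_L$-length element of $\gamma$ is a constant multiple of $ds/\delta$. So if $\delta$ is not constant along $\gamma$, one half of $\gamma$ has finite $g_L$-length. As $g_L$ is complete, this half is part of a compact geodesic segment of $g_L$. Then its $g$-length is finite, which is absurd. Thus $\delta$ is constant on $M$, contrary to Lemma~\ref{sin}(1). We conclude that $K>0$, and we rescale $g$ so that $K=1$.

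\subsection{The sectional curvature equals $K$}

Consider the orthogonal sum $E=TM\oplus\R\nu$, where $\nu$ is a unit section, with the metric connection
$$
D_uw=\nabla_uw-\ip uw\,\nu,\qquad D_u\nu=u .
$$
Its curvature is $Z(a,b)=R(a,b)-a\wedge b$ on $TM$ and zero on $\nu$. We have to prove that $Z=0$. Setting $Z(\nu,\cdot)=0$, we regard $Z$ as a tensor on $E$. It has all the algebraic symmetries of a Riemannian curvature tensor.

Equations (\ref{bm}), (\ref{Keq}) and $d\mu=-2\Lambda$ say that the self-adjoint endomorphism
$$
w\mapsto Lw-\ip\Lambda w\,\nu,\qquad \nu\mapsto-\Lambda+\mu\nu
$$
of $E$ is parallel. It is not scalar, since $\Lambda\not\equiv0$. So the orthogonal projection $P$ onto one of its eigenspaces is parallel and different from $0$ and $\Id$. Write $P\nu=Y+\rho\nu$ with $Y\in TM$. From $|P\nu|^2=\rho$ and $D_u(P\nu)=Pu$ we obtain
\begin{equation}\label{Y}
|Y|^2=\rho(1-\rho),\qquad d\rho=2Y,\qquad \nabla_uY\equiv Pu-\rho u \pmod\nu .
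\end{equation}
The set $\{0<\rho<1\}$ is dense: if $Y$ vanished on an open set, $P$ would be scalar there.

Put $\Phi(a,b)=Z(a,b)P$. The curvature operators commute with $P$, so by pair symmetry $Z(a,b)=0$ for $a\in\ker P$, $b\in\operatorname{im}P$. The first Bianchi identity then gives $\Phi(a,b)=0$ for $a,b\in\ker P$. Hence $\Phi(Pa,b)=\Phi(a,b)$ for all $a,b\in E$, and therefore
$$
\Phi(Y,\cdot)=\Phi(\nu,\cdot)=0,\qquad \Phi(\nabla_aY,b)=(1-\rho)\,\Phi(a,b).
$$
Now view $\Phi$ as a $2$-form on $M$ with values in $\operatorname{End}E$. The second Bianchi identity for $D$ yields
$$
(D_Y\Phi)(a,b)=-\Phi(\nabla_aY,b)-\Phi(a,\nabla_bY)=-2(1-\rho)\,\Phi(a,b).
$$
Since $Y(\rho)=2\rho(1-\rho)$, the function $\rho\,|\Phi|$ is constant along the trajectories of $Y$.

The field $Y$ is bounded, hence complete. Follow a trajectory backwards from a point with $0<\rho<1$. Along it $\rho$ and $|Y|$ decay exponentially. So it has finite length, $|\Phi|$ is bounded on it, and the constant $\rho\,|\Phi|$ is zero. Thus $ZP=0$ on a dense set. The same argument applies to $\Id-P$, and so $Z=0$. This proves Theorem~\ref{crit}. \done

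\section{Proof of Theorem~\ref{main}}\label{proof}

A connected Lie group is generated by its one-parameter subgroups. So there is a flow $\varphi_t$, $t\in\R$, of projective transformations such that some $\varphi_{t_0}$ is not affine. Let $v$ be its vector field. Define $L_t\in\mathcal B$ by $\varphi_t^*g=g_{L_t}$. All these metrics are complete, so \emph{it suffices to verify the hypothesis on (\ref{Keq}) in Theorem~\ref{crit} for $L_{t_0}$.}

Let $V\subset\mathcal B$ be the linear span of all $L_t$, and put
$$
U_tL=(\varphi_t^*L)\,L_t .
$$
For positive definite $L$, the definition of $g_L$ gives $\varphi_t^*g_L=g_{U_tL}$. In particular $U_tL_s=L_{t+s}$, so $U_t$ is a one-parameter group of linear maps of $V$. If $\dim V<\infty$, we write $U_t=e^{tX}$.

The space $V$ contains $L_0=\Id$, and $\tr L_{t_0}$ is not constant. Hence $2\le\dim V\le\infty$. We treat $\dim V=2$ in Section~\ref{two}. The case $\dim V\ge3$ is treated in Section~\ref{high} for $n\ge3$ and in Section~\ref{dim2} for $n=2$.

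\subsection{If $V$ is two-dimensional}\label{two}

For each $x$, the function $t\mapsto\tr L_t(x)$ is a positive solution of the second order linear ODE whose characteristic polynomial is that of $X$. These solutions agree at $t=0$, and not all of them agree at $t_0$. So the ODE has two independent solutions that are positive on $\R$. This forces its characteristic roots to be real and distinct. After rescaling time they are $r$ and $r+1$. Decomposing $\Id$ into eigenvectors of $X$, we find $L\in V$ with
$$
U_tL=e^{(r+1)t}L,\qquad L_t=e^{rt}(\Id-L+e^tL).
$$
Since every $L_t$ is positive definite, the eigenvalues of $L$ lie in $[0,1]$. Since $\varphi_t^*L=(U_tL)L_t^{-1}$, they satisfy
\begin{equation}\label{logistic}
\lambda_i\circ\varphi_t=\frac{e^t\lambda_i}{1-\lambda_i+e^t\lambda_i}.
\end{equation}
The trace of $L$ is not constant, so some eigenvalue $\lambda=\lambda_j$ takes a value in $(0,1)$. By (\ref{logistic}) it takes all such values. Corollary~\ref{cor}(1) now gives $\lambda_i\equiv0$ for $i<j$ and $\lambda_i\equiv1$ for $i>j$. Consequently $\lambda=\tr L-(n-j)$ is smooth on all of $M$, and $d\lambda=2\Lambda$.

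Consider $\Omega=\{0<\lambda<1\}$. There $v(\lambda)=\lambda(1-\lambda)$, so $\Lambda\ne0$, and $L\Lambda=\lambda\Lambda$ by (\ref{eigen}). Hence
$$
K\,(L-L^2)=\Lambda\otimes\Lambda,\qquad\text{where}\quad K:=\frac{|\Lambda|^2}{\lambda(1-\lambda)}>0 .
$$
Differentiating and using $\nabla_u(L^2)=(Lu+\lambda u)\odot\Lambda$, we get
\begin{equation}\label{S2}
Su=K(1-\lambda)\,u-K\,Lu+\frac{dK(u)}{2K}\,\Lambda .
\end{equation}
Let us show that $dK=0$. Since $S$ is self-adjoint, $dK$ is proportional to $d\lambda$, so $K$ is locally a function of $\lambda$. To find this function, put $m=1-\lambda+e^t\lambda$. Then
$$
d(\lambda\circ\varphi_t)=e^tm^{-2}d\lambda,\qquad \bigl(\lambda(1-\lambda)\bigr)\circ\varphi_t=e^tm^{-2}\lambda(1-\lambda).
$$
The metric dual to $\varphi_t^*g$ is $(\det L_t)L_t$, and it has the eigenvalue $e^{((n+1)r+n-j)t}m^2$ on $d\lambda$. Therefore $K\circ\varphi_t=e^{ct}K$ with $c=(n+1)r+n-j+1$. As $\varphi_t$ multiplies $\lambda/(1-\lambda)$ by $e^t$, it follows that
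\begin{equation}\label{grad}
K=\kappa\Bigl(\frac{\lambda}{1-\lambda}\Bigr)^{c},\qquad |d\lambda|^2=4\kappa\,\lambda^{1+c}(1-\lambda)^{1-c},
\end{equation}
where $\kappa>0$ is locally constant on $\Omega$.

Suppose $c<0$. A maximal descending gradient line of $\lambda$, starting at a point of $\Omega$, has finite length because $\int_0\lambda^{-(1+c)/2}d\lambda$ converges. By completeness it tends to a point $x\in M$, and $\lambda(x)=0$. Along the line, $|d\lambda|^2/\lambda\to\infty$ by (\ref{grad}). But $\lambda$ is smooth and nonnegative, so Taylor's formula gives $|d\lambda|^2\le C\lambda$ near $x$, a contradiction. The same argument applied to $1-\lambda$ excludes $c>0$.

Thus $c=0$, and (\ref{S2}) is equation (\ref{Keq}) with $K$ locally constant on $\Omega$. Outside the closure of $\Omega$ we have $\Lambda=0$, and (\ref{Keq}) holds with $K=\mu=0$. Equation (\ref{Keq}) passes from $L$ to $L_{t_0}$, which is a linear combination of $\Id$ and $L$. This proves Theorem~\ref{main} for $\dim V=2$. \done

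\subsection{If $n\ge3$ and $\dim V\ge3$}\label{high}

We need a fact from linear algebra.

\begin{Lemma}\label{linalg}
Let $A,B$ be self-adjoint operators on $\R^n$, $n\ge3$, with $A$ not scalar. If the vectors $u,Au,Bu$ are linearly dependent for every $u$, then $B$ is a linear combination of $\Id$ and $A$.
\end{Lemma}

\pf On the open set where $u$ and $Au$ are independent, $Bu\equiv\kappa(u)Au\pmod u$ for a smooth function $\kappa$. If $w\perp u$ and $\ip{Au}{w}\ne0$, then
$$
\kappa(u)=\frac{\ip{Bu}{w}}{\ip{Au}{w}}=\kappa(w).
$$
Fixing $w$ and varying $u$ in $w^\perp$, we see that the gradient of $\kappa$ at $u$ is proportional to $w$. Since $\dim u^\perp\ge2$, there are two independent choices of $w$, so the gradient vanishes. Thus, for some constant $\kappa$, the eigenvectors of $B-\kappa A$ fill an open set, and this operator is scalar. \done

Put $L=L_{t_0}$, and choose $\tilde L\in V$ such that $\Id,L,\tilde L$ are linearly independent. We work on the dense open set where their values are independent, see Corollary~\ref{cor}(3). Let $\tilde S$ be the tensor $S$ of $\tilde L$. For $u\perp w$, evaluate both sides of the pair symmetry
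$$
\ip{R(\tilde Lw,w)Lu}{u}=\ip{R(Lu,u)\tilde Lw}{w}
$$
by (\ref{ricci}). The result is
\begin{equation}\label{product}
\ip{Su}{w}\ip{\tilde Lu}{w}=\ip{Lu}{w}\ip{\tilde Su}{w}\qquad\text{for all } u\perp w .
\end{equation}
By Lemma~\ref{linalg}, the vectors $u,Lu,\tilde Lu$ are independent for some $u$, and hence for a dense set of $u$. For such $u$, the linear form $\ip{\tilde Lu}{\cdot}$ is nonzero on $\{u,Lu\}^\perp$. By (\ref{product}), the form $\ip{Su}{\cdot}$ vanishes on this subspace. So $u,Lu,Su$ are always dependent, and Lemma~\ref{linalg} gives $S=\mu\,\Id-KL$. The coefficients are smooth because $L$ is not scalar. Substituting this into (\ref{product}), we find that $\ip{(\tilde S+K\tilde L)u}{w}=0$ for $u\perp w$, so $\tilde S+K\tilde L$ is scalar. Thus $L$ and $\tilde L$ satisfy (\ref{Keq}) with the same function $K$.

Suppose $dK\ne0$ at some point. Taking independent $a,b\in\ker dK$ in (\ref{om}), we see that $\omega$ vanishes on $\ker dK$. Taking $b\in\ker dK$ and $dK(a)=1$, we get $Lb=\omega(a)b$. So $L$ is scalar on the hyperplane $\ker dK$, and is therefore a linear combination of $\Id$ and $dK\otimes dK$. The same holds for $\tilde L$, which contradicts independence.

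Hence $K$ is locally constant. This proves Theorem~\ref{main} for $n\ge3$. \done

\section{Proof for surfaces}\label{dim2}

Let $n=2$, and let $K$ be the Gauss curvature. Since $R(a,b)=K\,a\wedge b$, identity (\ref{ricci}) says that $(S+KL)u$ is proportional to $u$ for every $u$. So every BM-structure satisfies (\ref{Keq}) with this function $K$. If $K$ is constant, Theorem~\ref{crit} applies. It remains to prove the following.

\begin{Th}\label{surf}
If $n=2$ and $\dim V\ge3$, then the Gauss curvature is constant.
\end{Th}

For the rest of the paper we assume that $K$ is not constant. We bound $\dim V$ in Section~\ref{koenigs}, construct a Killing field in Section~\ref{killing}, and reach a contradiction in Section~\ref{revol}.

\subsection{Koenigs' bound}\label{koenigs}

\begin{Lemma}[Koenigs \cite{Koe}]\label{four}
$\dim\mathcal B\le4$.
\end{Lemma}

\pf The trace of (\ref{om}) with respect to $b$ gives
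$$
d\mu=-2K\Lambda+(\tr L)\,dK-dK\circ L .
$$
Together with (\ref{bm}) and (\ref{Keq}), this is a linear ODE for $(L,\Lambda,\mu)$ along any curve. So $L$ is determined by the value of this triple at one point. The exterior derivative of the last equation is
\begin{equation}\label{five}
5\bigl(\ip\Lambda a\,dK(b)-\ip\Lambda b\,dK(a)\bigr)=\Hess K(a,Lb)-\Hess K(b,La).
\end{equation}
Take $x$ with $dK_x\ne0$, and impose the four linear conditions $L(x)=0$, $dK_x(\Lambda)=0$. Then (\ref{five}) gives $\Lambda(x)=0$. So $\nabla L=0$ and $\nabla\Lambda=\mu\,\Id$ at $x$, and the covariant derivative of (\ref{five}) gives $\mu(x)=0$. Hence $L\equiv0$. \done

\subsection{The flow produces a Killing field}\label{killing}

\begin{Lemma}\label{kill}
There is a smooth tensor field on $M$ of the form $k\otimes k$ such that the vector field $k$, defined up to sign, is nonzero on a dense open set $M'=\{k\ne0\}$ and is a Killing field there.
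\end{Lemma}

\pf Since $(\varphi_t^*L_{-t})L_t=\Id$, the eigenvalues of $L_{-t}$ at $y$ are the inverses of those of $L_t$ at $\varphi_{-t}(y)$. So Corollary~\ref{cor}(1), applied to $L_t$, gives
\begin{equation}\label{fb}
\lambda_1(L_t(x))\cdot\lambda_1(L_{-t}(y))\le1\qquad\text{for all } x,y\in M,\ t\in\R .
\end{equation}
Fix a norm on the finite-dimensional space $V$.

\medskip\noindent{\bf Case 1: $\|L_t\|\,\|L_{-t}\|$ is unbounded.} Choose a sequence $t_i$ along which this product tends to infinity and $L_{\pm t_i}/\|L_{\pm t_i}\|$ converge to some $L_\pm\in V$. The limits are nonzero and positive semidefinite. By (\ref{fb}), $\lambda_1(L_+(x))\,\lambda_1(L_-(y))=0$ for all $x,y$. So one of the limits, call it $L$, is degenerate at every point. It is nonzero on a dense set by Corollary~\ref{cor}(2).

Write $(\tr L)\Id-L=k\otimes k$. For a unit speed geodesic $\gamma$ with unit normal $a$, we have $\ip{k}{\dot\gamma}^2=\ip{La}{a}$, which is constant by Lemma~\ref{compress}. Hence $k$ is a Killing field on $M'$.

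\medskip\noindent{\bf Case 2: $\|L_t\|\,\|L_{-t}\|$ is bounded.} The space $V$ has a basis consisting of tensors $L_s$, and $U_tL_s=U_sL_t$. Hence $\|U_t\|\le C\|L_t\|$, and $\|U_t\|\,\|U_{-t}\|$ is bounded. Let $\alpha$ be the real part of an eigenvalue of $X$. Then $\|U_{-t}\|\ge e^{-\alpha t}$, so the group $e^{-\alpha t}U_t$ is bounded. Thus $e^{-\alpha t}L_t$ is a trigonometric polynomial in $t$, possibly with incommensurable frequencies. A positive trigonometric polynomial has positive mean. So the mean value $L_*$ of $e^{-\alpha t}L_t$ is positive definite, and $XL_*=\alpha L_*$.

Since $X$ has a real eigenvalue and $\dim V\le4$, it has at most one pair of nonreal eigenvalues. Therefore $e^{-\alpha t}L_t$ has a period $T\ne0$. This means that $L_T=e^{\alpha T}\Id$, or $\varphi_T^*g=e^{-3\alpha T}g$. If $\alpha\ne0$, choose the sign of $T$ so that $\varphi_T$ is a contraction. Then every sequence $\varphi_{iT}(x)$, $i\to\infty$, converges, while $K(\varphi_{iT}(x))=e^{3i\alpha T}K(x)$. This forces $K\equiv0$, contrary to our assumption.

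So $\alpha=0$ and $U_tL_*=L_*$, that is, $v$ is a Killing field of $g_{L_*}$. By Lemma~\ref{sin}(2), the function
$$
g_{L_*}\bigl(v,(\det L_*)\dot\gamma\bigr)=\ip{L_*^{-1}v}{\dot\gamma}
$$
is constant along every geodesic $\gamma$ of $g$. Hence $k=L_*^{-1}v$ is a Killing field of $g$ (this transfer is due to Knebelman \cite{Kn}). It is not identically zero, so its zero set is nowhere dense. \done

\subsection{Proof of Theorem~\ref{surf}}\label{revol}

\noindent{\bf Coordinates.} Take a point of $M'$ where $dK\ne0$, and the unit speed geodesic $\gamma(r)$ through it orthogonal to $k$. Let $(r_-,r_+)$ be the maximal interval around this point on which $f(r):=|k(\gamma(r))|$ is positive. On this interval $\gamma$ stays orthogonal to $k$.

The field $k$ is single-valued on a double cover of $M'$. It is complete there, since $M$ is complete and $|k|$ is constant along each trajectory. Moving $\gamma$ by the flow of $k$, we obtain a local isometry
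$$
\Psi:\bigl(\R\times(r_-,r_+),\ f(r)^2d\theta^2+dr^2\bigr)\longrightarrow (M,g).
$$
Put $h=f^{-2}$ and replace $r$ by $y=\int h\,dr$, which ranges over an open interval $J$. If $r_\pm$ is finite, the smooth nonnegative function $|k|^2$ vanishes at $\gamma(r_\pm)$. Then $f^2=O((r-r_\pm)^2)$, and $y\to\pm\infty$. In other words,
\begin{equation}\label{far}
r=\int\frac{dy}{h}\quad\text{diverges at every finite endpoint of } J.
\end{equation}

The geodesic equations are $f^2\dot\theta=\mathrm{const}$ and $\ddot r=ff_r\dot\theta^2$. So the geodesics other than the lines $\theta=\mathrm{const}$ are the graphs of the solutions of
\begin{equation}\label{ode}
\frac{d^2y}{d\theta^2}=F(y),\qquad F:=\frac{f_r}{f}=-\frac12h'(y).
\end{equation}
The curvature is $K=-f_{rr}/f=-hF'-F^2$, so $K'=-hF''$. By the choice of $\gamma$, we have $F''\not\equiv0$.

\medskip\noindent{\bf The projective field.} The pull-back $\Psi^*v=\xi\,\partial_\theta+\eta\,\partial_y$ is a symmetry of (\ref{ode}). By Lie's prolongation formula, this means that
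\begin{equation}\label{lie}
\eta_{\theta\theta}+(2\eta_{\theta y}-\xi_{\theta\theta})z+(\eta_{yy}-2\xi_{\theta y})z^2-\xi_{yy}z^3+(\eta_y-2\xi_\theta-3\xi_yz)F=\eta F'
\end{equation}
identically in the slope $z=dy/d\theta$. The coefficients of $z^3$ and $z^2$ show that $\xi$ and $\eta$ are polynomials in $y$ of degrees at most one and two. The coefficient of $z$ gives $3\xi_yF=2\eta_{\theta y}-\xi_{\theta\theta}$. The right-hand side is affine in $y$ and $F$ is not, so $\xi_y=0$. The same three coefficients now give
$$
\xi=\xi(\theta),\qquad \eta=p(\theta)\,y+q(\theta),\qquad \xi_\theta=2p+c
$$
with a constant $c$. Differentiating the remaining part of (\ref{lie}) twice in $y$, we obtain
\begin{equation}\label{last}
(py+q)\,F'''+(5p+2c)\,F''=0 .
\end{equation}

The function $\eta$ must depend on $\theta$. Otherwise the flow preserves both coordinate foliations, so on a small open set the tensors $L_t$ with small $|t|$ are all diagonal in these coordinates. They span $V$, since $L_t=e^{tX}\Id$ is analytic in $t$. But diagonal $2\times2$ matrices form a two-dimensional space, which contradicts $\dim V\ge3$ and Corollary~\ref{cor}(3).

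Moreover, $\eta(\theta,y_0)=0$ for every $\theta$ and every finite endpoint $y_0$ of $J$. Indeed, the formulas for $\xi$ and $\eta$ define a vector field on the whole plane. If $\eta(\theta,y_0)\ne0$, one of its trajectories in $\R\times J$ reaches the line $y=y_0$ in finite positive or negative time. By (\ref{far}), this piece of trajectory has infinite length. Its image under $\Psi$ is a piece of a trajectory of the complete field $v$ over a bounded time interval, and so has finite length. This is impossible.

\medskip\noindent{\bf The contradiction.} Choose $\theta_1,\theta_2$ such that the affine function $\ell(y)=\eta(\theta_1,y)-\eta(\theta_2,y)$ is not identically zero. It vanishes at the finite endpoints of $J$. Subtracting the two instances of (\ref{last}), we get $\ell F'''+5\ell'F''=0$. Since $h'''=-2F''\not\equiv0$, it follows that
$$
\ell^5\,h'''=\mathrm{const}\ne0\qquad\text{on } J .
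$$
If $J=\R$, then $\ell$ has no zero and is constant. So $h$ is a polynomial of degree three, which cannot be positive on $\R$.

If $J$ has a finite endpoint $y_0$, then $\ell$ is a multiple of $y-y_0$. So $h$ is the sum of a polynomial and $C(y-y_0)^{-2}$ with $C\ne0$. Then $\int dy/h$ converges at $y_0$, contrary to (\ref{far}).

This proves Theorem~\ref{surf} and completes the proof of Theorem~\ref{main}. \done

\end{document}
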